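# Matchings with lower quotas: approximation within a quarter of the largest lower quota

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arulselvan, Cseh, Groß, Manlove and Matuschke gave a $(u_{\max}+1)$-approximation for maximum weight many-to-one matching with lower and upper quotas, where $u_{\max}$ is the largest upper quota. We obtain the ratio $L/4+\frac52\sqrt L+6$, where $L$ is any fixed bound on the *lower* quotas and the upper quotas are arbitrary. When $L$ is part of the input, we obtain $(1/4+\varepsilon)L+O(1/\varepsilon)$. The constant $1/4$ is optimal unless $\mathsf{NP}\subseteq\mathsf{BPP}$.

One ingredient is a $(k/4+\sqrt k+1+\varepsilon)$-approximation for weighted $k$-set packing. The best previous ratio was $k/4+O(k\log\log k/\log k)$, and an error term $O(\sqrt k)$ was known only for unit weights.

## 1. Introduction

An instance of WMLQ consists of a bipartite graph on applicants $A$ and posts $P$, nonnegative rational edge weights $w(a,p)$, and integer quotas $0\le\ell(p)\le u(p)$. An *assignment* matches each applicant to at most one adjacent post. Each post $p$ must receive either no applicant or between $\ell(p)$ and $u(p)$ applicants. The goal is an assignment of maximum weight. Put
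$$L=\max\{1,\max_p\ell(p)\},\qquad u_{\max}=\max_p u(p).$$
An algorithm has ratio $\rho$ if its output has weight at least $\mathrm{OPT}/\rho$.

In *weighted $k$-set packing* we are given a list of weighted sets of size at most $k$, and we seek a pairwise disjoint subfamily of maximum weight. The intersection graph of the sets is $K_{1,k+1}$-free, meaning that it has no induced $K_{1,k+1}$. So this is a special case of maximum weight independent set in such graphs.

### Previous results

Arulselvan et al. [1] proved the ratio $u_{\max}+1$ for WMLQ and hardness of approximation within $u_{\max}^{1-\varepsilon}$. They also noted that listing all feasible applicant sets of each post gives a set packing instance with $k=u_{\max}+1$. This list has polynomial size for constant $u_{\max}$, but exponential size in general.

The ratios for weighted $k$-set packing with large $k$ have developed as follows.

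| Source | Ratio |
|---|---|
| Berman [2] | $(k+1)/2+\varepsilon$ |
| Neuwohner [3] | $0.4986k+O(1)$ |
| Singer and Thiery [4] | $\frac{\ln4}{3}k+O(\sqrt k)$ |
| Taziki and Zenklusen [5] | $(1-1/\sqrt3)k+O(\log k)$ |
| Hu, Ma, Wu, Zhang and Chen [6] | $(1/4+\varepsilon)k+O_\varepsilon(1)$, with $k$ in the input |
| Hajiaghayi and Mittal [7] | $k/4+O(k\log\log k/\log k)$ |
| **This paper** | $k/4+\sqrt k+1+\varepsilon$ |

For unit weights, [7] obtains $k/4+O(\sqrt k)$. Both [6] and [7] prove hardness with leading constant $1/4$. Thus the best known ratio for WMLQ with large constant $u_{\max}$ was
$$u_{\max}/4+O(u_{\max}\log\log u_{\max}/\log u_{\max}).$$

For unbounded upper quotas, the best ratio we can extract from the literature is $L+1$. It follows from the randomized algorithm of Feige et al. [8] for MPH-$L$ valuations. To see that a post has such a valuation, spread the weight of each applicant in a feasible set evenly over the subsets of size $\max\{1,\ell(p)\}$ that contain it. For $L\le2$, WMLQ is a weighted general factor problem with gaps of length at most one, and is solvable exactly in polynomial time [9].

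### New results

**Theorem 1.** WMLQ with arbitrary weights and arbitrary upper quotas has the following deterministic polynomial-time algorithms.

- (a) For every fixed $L$, an algorithm with ratio $L/4+\frac52\sqrt L+6$.
- (b) For every fixed $\varepsilon\in(0,1]$, an algorithm with ratio $(1/4+\varepsilon)L+19/\varepsilon$, where $L$ is part of the input.

**Theorem 2.** Maximum weight independent set in $K_{1,k+1}$-free graphs, and hence weighted $k$-set packing, has the following deterministic polynomial-time algorithms.

- (a) For every fixed $k\ge1$ and $\varepsilon>0$, an algorithm with ratio $k/4+\sqrt k+1+\varepsilon$. For set packing, its running time is a function of $k$ and $\varepsilon$ times a polynomial of absolute degree.
- (b) For every fixed $\varepsilon\in(0,1]$, an algorithm with ratio $(1/4+\varepsilon)k+2/\varepsilon$, where $k$ is part of the input.

For unrestricted WMLQ, Theorem 1 gains an asymptotic factor of four over $L+1$. Even for constant $L=u_{\max}$, it improves the second-order term from $O(L\log\log L/\log L)$ to $O(\sqrt L)$. The bound in Theorem 1(a) is below $L+1$ for $L\ge23$. We claim no improvement for very small $L$ or $k$.

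**The constant $1/4$ in Theorem 1 is optimal.** By [7, Theorem 1.3], for every $\varepsilon>0$ and all sufficiently large $L$, approximating unweighted $L$-dimensional matching within $L/(4+\varepsilon)$ is NP-hard under randomized reductions. Make each hyperedge a post with $\ell=u=L$, joined by unit-weight edges to its $L$ elements. Assignments of weight $Ls$ then correspond exactly to matchings of size $s$, so the same hardness holds for WMLQ.

### Techniques and credit

The proof of Theorem 2 uses the framework of Hajiaghayi and Mittal [7]: an LP with local distributions, a penalized quadratic potential, a descent through small independent sets, and a round-or-cut implementation. Truncating the local distributions, so that $k$ can be part of the input, comes from [6].

Both papers split the instance into weight classes. We avoid this through two changes:

1. The potential is written in terms of the square roots of the weights.
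2. The descent samples each vertex with a bias proportional to the fraction of its load that lies inside the current neighborhood.

With these choices a single score decreases at every step, whatever the weights are (Lemma 4).

The second new ingredient is a reduction from WMLQ to set packing (Section 3). Posts with spare applicants are handled by a configuration LP and standard randomized rounding with alterations. The dual prices of that LP then identify a polynomial list of sets that accounts for the rest of the optimum.

## 2. Weighted set packing

We prove the following statement.

**Theorem 3.** Fix an integer $t\ge1$ and $\varepsilon>0$. There is a deterministic polynomial-time algorithm for maximum weight independent set that, for every $k\ge t$, has ratio
$$(1+\varepsilon)\left(\frac k4+\frac k{\sqrt t}+\frac kt\right)$$
on $K_{1,k+1}$-free graphs. Its running time bound does not depend on $k$.

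Let the input graph have $n$ vertices. Write $N[v]$ for the closed neighborhood of $v$, and $N[J]=\bigcup_{v\in J}N[v]$. For a vector $f$, write $f(S)=\sum_{v\in S}f_v$. Every independent set has at most $k$ vertices in $N[v]$, and hence at most $k|J|$ vertices in $N[J]$.

Choose an integer $m\ge2$ such that $\eta=1/m$ satisfies $(1+\eta)^{15}\le1+\varepsilon$. Choose a rational $\kappa$ with $2\sqrt t\le\kappa\le2(1+\eta)\sqrt t$, and put
$$\beta=\frac14+\frac1\kappa,\qquad B=t^{2m}.$$
All of these are constants, and
$$(t+\kappa)\beta\le(1+\eta)\left(t/4+\sqrt t+1\right).\tag{1}$$

### 2.1 Preprocessing and the LP

We may assume that some weight is positive. Put $R=2nm$, scale the weights so that the largest is $R^2$, and let $r_v=\lfloor\sqrt{w_v}\rfloor$. Then $0\le w_v-r_v^2\le2R$.

Replacing $w_v$ by $r_v^2$ lowers the optimum by at most $2nR=\eta R^2$, and the new optimum is at least $R^2$. This costs a factor of at most $1+\eta$ in the ratio. After deleting the vertices with $r_v=0$, we therefore assume
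$$w_v=r_v^2,\qquad r_v\in\{1,\dots,R\}.$$

Consider the LP that maximizes $\sum_vw_vx_v$ subject to the following condition:

> For every independent set $J$ with $1\le|J|\le B$, there is a distribution on independent sets $J'\subseteq N[J]$ with $|J'|\le t|J|$ such that $\Pr[v\in J']=x_v$ for all $v\in N[J]$.

With the probabilities as additional variables, this LP has size $n^{O(tB)}$.

Its value is at least $(t/k)\mathrm{OPT}$. Indeed, let $O$ be an optimal independent set. Given $J$, place the vertices of $O\cap N[J]$ in distinct slots among $k|J|$ slots, and select $t|J|$ slots uniformly at random. This shows that $(t/k)\mathbf 1_O$ is feasible. The value is also at least $R^2$, since the indicator vector of a heaviest vertex is feasible.

Solve the LP, round each $x_v$ down to a multiple of $1/(nm)$, and delete the vertices with $x_v=0$. Rounding loses at most $\eta R^2$. The resulting vector satisfies
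$$X:=\sum_vw_vx_v\ge(1-\eta)\frac tk\mathrm{OPT},\qquad 0<x_v\le1,\qquad x(N[v])\le t.\tag{2}$$

Discarding vertices at random from the LP distributions gives the following property.

**Sampling property.** Let $J$ be independent with $1\le|J|\le B$. Let $Z\subseteq N[J]$, and let $0\le q_v\le x_v$ for $v\in Z$. Then there is a random independent set $J'\subseteq Z$ with $|J'|\le t|J|$ and $\Pr[v\in J']=q_v$ for all $v\in Z$.

### 2.2 The potential and the algorithm

For a nonnegative vector $\mu$ on the vertices, define the *load* of $v$ and the potential by
$$\lambda_v=\mu(N[v])+\frac{\kappa\mu_v}{x_v},\qquad \Phi(\mu)=2\sum_vr_v\mu_v-\sum_v\mu_v\lambda_v.$$
Thus $\lambda=H\mu$ and $\Phi(\mu)=2r^{\mathsf T}\mu-\mu^{\mathsf T}H\mu$ for a symmetric matrix $H$ with diagonal entries $1+\kappa/x_v$.

We start from $\mu^0_v=r_vx_v/(t+\kappa)$. By $r_vr_z\le(w_v+w_z)/2$, symmetry, and (2),
$$\sum_v\sum_{z\in N[v]}r_vr_zx_vx_z\le\sum_vw_vx_v\,x(N[v])\le tX.$$
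Therefore
$$\Phi(\mu^0)\ge\frac{2X}{t+\kappa}-\frac{tX+\kappa X}{(t+\kappa)^2}=\frac X{t+\kappa}.\tag{3}$$

Put $h_v=\eta\mu_v^0$. Each $\mu_v$ will always be a nonnegative integer multiple of $h_v$. Call $v$ *alive* if $\mu_v>0$. Call $\mu$ *stable* if changing one alive coordinate $\mu_v$ by $\pm h_v$ cannot increase $\Phi$.

Such a change alters $\Phi$ by $\pm2h_v(r_v-\lambda_v)-h_v^2(1+\kappa/x_v)$. Hence, at a stable vector, every alive vertex satisfies
$$|r_v-\lambda_v|\le\frac{h_v}2\left(1+\frac\kappa{x_v}\right)=\frac{\eta r_v(x_v+\kappa)}{2(t+\kappa)}\le\eta r_v.\tag{4}$$

Let $\Delta(J)$ be the decrease in $\Phi$ caused by setting $\mu$ to zero on $N[J]$.

**Algorithm.** Start with $I=\emptyset$ and $\mu=\mu^0$, and repeat the following steps.

1. While $\mu$ is not stable, change an alive coordinate by $\pm h_v$ so that $\Phi$ increases.
2. If $\mu=0$, return $I$.
3. By enumeration, find a nonempty independent set $J$ of at most $B$ alive vertices such that
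$$\Delta(J)\le(1+\eta)^{11}\beta\,w(J).\tag{5}$$
 Add $J$ to $I$ and set $\mu$ to zero on $N[J]$.

A coordinate that becomes zero stays zero, so $I$ remains independent. We next show that step 3 always succeeds.

### 2.3 The key lemma

**Lemma 4.** If $\mu\ne0$ is stable, then some nonempty independent set of at most $B$ alive vertices satisfies (5).

*Proof.* Let $J$ be a nonempty independent set of at most $B$ alive vertices, and let $Z$ be the set of alive vertices in $N[J]$. Split the load of each $v\in Z$ into an inner and an outer part:
$$\lambda_v=a_v+b_v,\qquad a_v=\mu(N[v]\cap Z)+\frac{\kappa\mu_v}{x_v},\qquad b_v=\mu(N[v]\setminus Z).$$
Define
$$D(J)=\sum_{v\in Z}\mu_va_v,\qquad \sigma(J)=\frac{\mu(N[J])}{w(J)}=\frac{\mu(Z)}{w(J)}.$$
If $\mu_Z$ denotes $\mu$ restricted to $Z$, then $D(J)=\mu_Z^{\mathsf T}H\mu_Z$. Expanding $\Phi(\mu-\mu_Z)$ gives
$$\Delta(J)=D(J)+2\sum_{v\in Z}\mu_v(r_v-\lambda_v).\tag{6}$$
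Call $J$ *expensive* if $D(J)>(1+\eta)^3\beta\,w(J)$.

**Claim.** If $J$ is expensive, then there is a nonempty independent set $J'$ of alive vertices with $|J'|\le t|J|$ and $\sigma(J')\le\sigma(J)/(1+\eta)$.

To prove the claim, put
$$q_v=\frac{\kappa\mu_va_v}{\lambda_v^2}\qquad(v\in Z).$$
Since $\kappa\mu_v\le x_v\lambda_v$ and $a_v\le\lambda_v$, we have $0\le q_v\le x_v$. The inequality $a_vb_v\le\lambda_v^2/4$ gives
$$\sum_{v\in Z}q_vb_v\le\frac\kappa4\,\mu(Z).$$
By (4), and because $J$ is expensive,
$$\sum_{v\in Z}q_vw_v=\kappa\sum_{v\in Z}\mu_va_v\frac{r_v^2}{\lambda_v^2}\ge\frac{\kappa D(J)}{(1+\eta)^2}>(1+\eta)\kappa\beta\,w(J).$$
Let $\sigma'=\sigma(J)/(1+\eta)$. Since $\kappa\beta=1+\kappa/4$, the last two estimates give
$$\sum_{v\in Z}q_v(\sigma'w_v-b_v)>\kappa\beta\,\mu(Z)-\frac\kappa4\,\mu(Z)=\mu(Z).\tag{7}$$
By the sampling property, some independent set $J'\subseteq Z$ with $|J'|\le t|J|$ therefore satisfies
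$$\sum_{v\in J'}(\sigma'w_v-b_v)>\mu(Z).\tag{8}$$
This set is nonempty, and
$$\mu(N[J'])\le\mu(Z)+\sum_{v\in J'}b_v<\sigma'w(J').$$
This proves the claim.

**The descent.** Let $v^*$ be a heaviest alive vertex, and put $r^*=r_{v^*}$ and $J_0=\{v^*\}$. By (4), $\sigma(J_0)\le(1+\eta)/r^*$. As long as $J_i$ is expensive, let $J_{i+1}$ be the set given by the claim. Then
$$|J_i|\le t^i,\qquad r^*\mu(N[J_i])\le(1+\eta)^{1-i}w(J_i).\tag{9}$$

Suppose that $J_i$ is expensive. Using $\beta>1/4$ and $a_v\le\lambda_v\le(1+\eta)r^*$, we get
$$\tfrac14(1+\eta)^3w(J_i)<D(J_i)\le(1+\eta)r^*\mu(N[J_i])\le(1+\eta)^{2-i}w(J_i).$$
Thus $(1+\eta)^{i+1}<4\le(1+\eta)^{2m}$, so $i+1<2m$. Consequently every set in the sequence has size at most $B$, and the sequence ends with a set $J$ that is not expensive.

For this set, (6), (4) and (9) give
$$\Delta(J)\le D(J)+2\eta r^*\mu(N[J])\le\big((1+\eta)^3\beta+2\eta(1+\eta)\big)w(J).$$
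Since $\beta>1/4$, the coefficient is at most $(1+\eta)^3(1+8\eta)\beta\le(1+\eta)^{11}\beta$. ∎

### 2.4 Proof of Theorem 3

The potential ends at zero and decreases only in step 3. By (3) and (5),
$$\frac X{t+\kappa}\le(1+\eta)^{11}\beta\,w(I).$$
Combine this with (1), (2), the inequality $1/(1-\eta)\le(1+\eta)^2$, and the factor $1+\eta$ lost in rounding the weights. The ratio is at most
$$(1+\eta)^{15}\,\frac kt\left(\frac t4+\sqrt t+1\right),$$
as required.

For the running time, step 3 is executed at most $n$ times and takes time $n^{O(B)}$ each time.

Each $\mu_v$ is an integer multiple of $h_v$, each $r_v$ is an integer, and each $x_v$ is a multiple of $1/(nm)$. Hence $Cn^2\Phi(\mu)$ is always an integer, for a positive constant $C=C(t,\varepsilon)$. Each change in step 1 therefore gains at least $1/(Cn^2)$.

We always have $\Phi(\mu)\le\sum_v(2r_v\mu_v-\mu_v^2)\le nR^2$. The initial potential is nonnegative, and the total decrease in step 3 is at most $(1+\eta)^{11}\beta nR^2$. Since $R=2nm$, there are only polynomially many changes. ∎

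### 2.5 Proof of Theorem 2

The ratio in (a) follows from Theorem 3 with $t=k$ and a sufficiently small accuracy parameter.

For (b), take $t=\min\{k,\lceil16/\varepsilon^2\rceil\}$ and accuracy $\varepsilon/3$.

- If $t=k$, then $k/\sqrt t+k/t=\sqrt k+1\le\varepsilon k/2+3/(2\varepsilon)$.
- Otherwise, $k/\sqrt t+k/t\le2k/\sqrt t\le\varepsilon k/2$.

In both cases the ratio is at most
$$\left(1+\frac\varepsilon3\right)\left(\Big(\frac14+\frac\varepsilon2\Big)k+\frac3{2\varepsilon}\right)\le\Big(\frac14+\varepsilon\Big)k+\frac2\varepsilon.$$

It remains to prove the stronger running time claimed in (a) for set packing. This part is not needed for Theorem 1. Following [7], we use round-or-cut instead of solving the LP.

Take $t=k$ and round the weights as in Section 2.1. For each integer $W$ with $R^2\le W\le nR^2$, let $K_W$ be the convex hull of the indicator vectors of packings of weight at least $W$. The ellipsoid method decides whether a 0/1 polytope is empty using polynomially many separation queries [10, Chapter 6]. We run it on $K_W$ and answer a query $\hat x$ as follows.

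If $\hat x$ violates one of the constraints $0\le\hat x_v\le1$, $\hat x(N[v])\le k$ or $\sum_vw_v\hat x_v\ge W$, return that constraint. Otherwise round $\hat x$ down to $x$ as before and run the algorithm of Section 2.2. In step 3, follow the descent of Lemma 4 instead of enumerating.

The sampling property was used only to pass from (7) to (8). At that point, put $g_v=\max\{0,\sigma'w_v-b_v\}$ for $v\in Z$. Compute a packing $J'$ of maximum $g$-weight among the members of $Z$ with $g_v>0$. Every such packing has at most $k|J|\le kB$ sets and covers at most $k^2B$ elements. Deterministic color coding [11] therefore finds $J'$ in time $F(k,\varepsilon)$ times a polynomial of absolute degree, for some function $F$.

- If $g(J')>\mu(Z)$, then (8) holds and the descent continues.
- Otherwise, the indicator vector $y$ of every packing satisfies $\sum_{v\in Z}g_vy_v\le\mu(Z)$. By (7) and $q_v\le x_v\le\hat x_v$, the query $\hat x$ violates this inequality. Return it.

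If the algorithm of Section 2.2 finishes, record its packing and move to the next $W$.

For $W=\mathrm{OPT}$ the polytope is nonempty, so not every query can be answered by a violated valid inequality. Some run therefore finishes with a vector $x$ satisfying (2). By Section 2.4, the best recorded packing has the claimed ratio. ∎

## 3. From lower quotas to set packing

Let $\Gamma(p)$ be the set of applicants adjacent to $p$, and put $w(p,S)=\sum_{a\in S}w(a,p)$. A *bundle* is a pair $(p,S)$ with $\emptyset\ne S\subseteq\Gamma(p)$ and $\ell(p)\le|S|\le u(p)$. We identify it with the set $S\cup\{p\}$ of weight $w(p,S)$. Assignments are then exactly the packings of bundles.

Fix an integer $c\ge1$. A bundle is *small* if $|S|<\ell(p)+c$. A small bundle has at most $L+c$ elements, including its post.

### 3.1 Posts with spare applicants

A *padded triple* is a triple $(p,S,T)$ with
$$S\subseteq T\subseteq\Gamma(p),\qquad |S|\le u(p),\qquad |T|\ge\ell(p)+c.$$
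It reserves all of $T$ but earns only $w(p,S)$. Consider the following LP, with one variable $y_{p,S,T}\ge0$ for each padded triple:
$$\Lambda=\max\sum w(p,S)\,y_{p,S,T}$$
subject to
$$\sum_{S,T}y_{p,S,T}\le1\quad(p\in P),\qquad \sum_{(p,S,T):\,a\in T}y_{p,S,T}\le1\quad(a\in A).$$
Its dual minimizes $\pi(A\cup P)$ over prices $\pi\ge0$ satisfying
$$\pi_p+\pi(T)\ge w(p,S)\quad\text{for every padded triple }(p,S,T).\tag{10}$$

To separate (10) for a post $p$, we maximize $w(p,S)-\pi(T)$ by dynamic programming. We scan $\Gamma(p)$, place each applicant in $S$, in $T\setminus S$, or outside $T$, and record the pair $(|S|,|T|)$.

The ellipsoid method [10, Chapter 6] therefore finds optimal prices $\pi$ and an optimal primal solution $y$ of polynomial support. The running time is polynomial, with degree independent of $L$, $c$ and $u_{\max}$.

Put
$$\gamma=1+\frac{L+c}{c+1}=2+\frac{L-1}{c+1}.$$

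**Lemma 5.** An assignment of weight at least $\Lambda/(2\gamma)$ can be found in deterministic polynomial time.

*Proof.* For each triple $(p,S,T)$ in the support of $y$, fix a subset $T_0\subseteq T$ of size $\ell(p)+c$.

Order the posts by a fixed order or by its reverse, each with probability $1/2$. Independently, every post $p$ draws at most one triple, choosing $(p,S,T)$ with probability $y_{p,S,T}/\gamma$. Let $n_{p,a}$ be the number of posts preceding $p$ whose drawn set $T$ contains $a$. Call $a$ *free for $p$* if $n_{p,a}=0$.

A post that draws nothing stays closed. Suppose that $p$ draws $(p,S,T)$.

- If more than $c$ members of $T_0$ are not free for $p$, leave $p$ closed.
- Otherwise, assign to $p$ all free members of $S$. If there are fewer than $\ell(p)$ of them, add free members of $T$ until there are $\ell(p)$. This is possible because $T_0$ has at least $\ell(p)$ free members.

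All quotas are respected. An applicant can go only to the first post whose drawn set $T$ contains it, so the result is an assignment.

In both cases, the weight assigned to $p$ is at least
$$Y_p=\sum_{a\in S}w(a,p)\left(1-n_{p,a}-\frac1{c+1}\sum_{a'\in T_0}n_{p,a'}\right).$$
Indeed, the bracket is at most $1$, and it is nonpositive whenever $a$ is not assigned to $p$. Put $Y_p=0$ if $p$ draws nothing.

Every other post precedes $p$ with probability $1/2$. Conditioned on the draw of $p$, the applicant constraints therefore give $\mathbb E[n_{p,a}]\le1/(2\gamma)$. Each bracket thus has conditional expectation at least
$$1-\frac1{2\gamma}\left(1+\frac{L+c}{c+1}\right)=\frac12.$$
Hence $\mathbb E\sum_pY_p\ge\Lambda/(2\gamma)$.

To derandomize, try both orders. For a fixed order, $\sum_pY_p$ is a sum of polynomially many terms, each depending on the draws of at most two posts. Its conditional expectations can be computed in polynomial time, so the draws can be fixed one at a time without decreasing the expectation. ∎

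### 3.2 A short list of bundles

When $L$ is part of the input, there may be exponentially many small bundles. The dual prices allow us to discard all but polynomially many.

Sort $\Gamma(p)$ by nondecreasing price, breaking ties arbitrarily, and let $\Gamma_s(p)$ consist of the first $s$ applicants. Call a bundle $(p,S)$ *listed* if it is small and
$$|S\setminus\Gamma_{|S|}(p)|<c.$$
A listed bundle is determined by $p$, by $|S|$, and by fewer than $c$ deletions from and fewer than $c$ additions to $\Gamma_{|S|}(p)$. So there are at most $|P|(|A|+1)^{2c}$ listed bundles, and for fixed $c$ they can be enumerated in polynomial time.

Let $\mathrm{OPT}_{\rm small}$ and $\mathrm{OPT}_{\rm listed}$ be the maximum weights of packings of small bundles and of listed bundles, respectively.

**Lemma 6.** The optimum of the WMLQ instance satisfies
$$\mathrm{OPT}\le\mathrm{OPT}_{\rm small}+\Lambda\qquad\text{and}\qquad\mathrm{OPT}\le\mathrm{OPT}_{\rm listed}+2\Lambda.$$

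*Proof.* If a bundle $(p,S)$ is not small, then $(p,S,S)$ is a padded triple, and (10) gives
$$w(p,S)\le\pi_p+\pi(S).\tag{11}$$

Now let $(p,S)$ be small but not listed, and put $s=|S|$. Then
$$|\Gamma_s(p)\setminus S|=|S\setminus\Gamma_s(p)|\ge c.$$
Choose $U\subseteq\Gamma_s(p)\setminus S$ with $|U|=c$. Every member of $U$ is at most as expensive as every member of $S\setminus\Gamma_s(p)$, so $\pi(U)\le\pi(S)$. The triple $(p,S,S\cup U)$ is padded, and (10) gives
$$w(p,S)\le\pi_p+2\pi(S).\tag{12}$$
By (11), this inequality also holds for bundles that are not small. So it holds for every unlisted bundle.

The bundles of an optimal assignment are disjoint, and $\pi(A\cup P)=\Lambda$. Summing (11) over its bundles that are not small proves the first inequality. Summing (12) over its unlisted bundles proves the second. ∎

### 3.3 Proof of Theorem 1

Run a $\rho$-approximation for weighted $(L+c)$-set packing on either the small bundles or the listed bundles. Return the better of its output and the assignment from Lemma 5. By Lemma 6, the ratio is at most
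$$\rho+2\gamma\quad\text{with small bundles},\qquad \rho+4\gamma\quad\text{with listed bundles}.$$

**(a)** Take $c=\lfloor2\sqrt L\rfloor$ and use all small bundles. For fixed $L$ there are polynomially many.

For $k=L+c$ we have $k\le L+2\sqrt L$ and $\sqrt k\le\sqrt L+1$. Theorem 2(a) with $\varepsilon=1/L$ gives
$$\rho\le\frac L4+\frac32\sqrt L+2+\frac1L.$$
Since $c+1>2\sqrt L$,
$$2\gamma\le4+\frac{L-1}{\sqrt L}\le4+\sqrt L-\frac1L.$$
Thus $\rho+2\gamma\le L/4+\frac52\sqrt L+6$.

**(b)** Take $c=\lceil8/\varepsilon\rceil\le9/\varepsilon$ and use the listed bundles. Theorem 2(b), with accuracy $\varepsilon/2$, gives
$$\rho\le\Big(\frac14+\frac\varepsilon2\Big)(L+c)+\frac4\varepsilon\le\Big(\frac14+\frac\varepsilon2\Big)L+\frac{11}\varepsilon.$$
Also $4\gamma\le8+\varepsilon L/2$. Hence $\rho+4\gamma\le(1/4+\varepsilon)L+19/\varepsilon$. Every step runs in polynomial time, with degree depending only on $\varepsilon$. ∎
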